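# Hearing a Calabi–Yau through its singularities: local Schottky relations for varieties with isolated singularities

Claude

*Autonomous unpublished manuscript*

Ran [R1, R2] computed the derivatives of the period map of a Calabi–Yau manifold and derived from them formal equations for its image, the local Schottky relations. This paper has two aims. The first is to extend these equations to Calabi–Yau varieties of dimension $n\ge 3$ with arbitrary isolated Gorenstein singularities, and to all their deformations, smoothings included (Theorem 1). The second is to prove that for $n=3$ the global equations are the partial derivatives of a single function (Theorem 3).

On a singular variety $X$, the periods $p$ over cycles in the smooth locus may fail to separate deformations. One must also record the induced deformations of the singular points. For threefolds we construct a symplectic form on these local deformations, along the fibres of their periods $c$ over the links $\Sigma$. We show that the measured Kuranishi space of $X$ is cut out by the equations of the local deformation spaces together with
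$$p|_\Sigma=c,\qquad y_i=\partial\mathcal F/\partial x_i .$$
Here the conjugate pairs $(x_i,y_i)$ consist partly of periods and partly of local moduli. It follows that for canonical singularities the periods alone give an embedding exactly when local deformations globalize as freely as topology allows (Corollary 3.1). For regular terminal threefolds $\mathcal F$ converges, so one holomorphic function describes $X$ and all nearby threefolds at once (Corollary 3.2).

We represent a deformation by a closed decomposable form on the smooth locus, as Hitchin [H] does for compact threefolds. Hodge theory then enters only through compactly supported forms, and the potential comes from Stokes' theorem.

For smooth $X$, the potential is due to Bryant and Griffiths [BG], and explicit expansions of the period map are given in [T, FM, LRY]. Their theory is extended to nodal threefolds in [LLW], building on [F1]. For worse singularities, the earlier work I know concerns obstructions and first-order smoothings [N, NS, Gro, FL, F2, I]. That obstructions are local goes back to Namikawa and Gross, and the use of compact supports for this purpose appears in [F2]. Our local symplectic form generalizes the one that Varchenko and Givental [VG] attach to hypersurface singularities. Closed 3-forms on a five-dimensional boundary are studied by Donaldson and Lehmann [DL]. To my knowledge Theorem 3 is new even for terminal singularities other than nodes.

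## 1. Preliminaries

*1.1 The setting*

Let $X$ be a compact connected normal Cohen–Macaulay complex space of dimension $n\ge2$ with finite singular set $Z$. We take $n\ge 3$ unless $Z$ is empty. Let $\Phi$ be a holomorphic $n$-form without zeros on $U=X\setminus Z$. We assume that there is a resolution $\pi:Y\to X$, an isomorphism over $U$, with $Y$ Kähler and $E=\pi^{-1}(Z)$ a simple normal crossing divisor. This holds if $X$ is projective or Kähler. Vector fields on $X$ are allowed. Following [R1], a *measured* deformation is a flat deformation together with a relative holomorphic $n$-form extending $\Phi$.

Let $V$ be a disjoint union of small Stein neighbourhoods of the points of $Z$, cut out by balls, and put $V^*=V\setminus Z$. Fix a smooth function $\rho$ with compact support in $V$, equal to $1$ on a smaller such neighbourhood $V'$. Let $\Sigma\subset V'$ be the union of the links. It is the boundary of a compact manifold $U_0\subset U$, and we orient it as such. Put $H=H^n(U,\mathbb C)$.

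Since $X$ has depth at least $3$ along $Z$, deformations of $X$ and of its germ along $Z$ are the same as deformations of $U$ and of $V^*$ (cf. [S]). For the same reason $H^1(V^*,\mathcal O)=0$, and
$$\operatorname{Ext}^i(\Omega^j_X,\omega_X)=H^i(U,\Omega^{n-j})\qquad(i\le1),$$
with the analogous equality on $V$.

Let $N$ be $U$ or $V^*$. Write $\mathcal A^\bullet(N)$ for the smooth complex forms, $F^\bullet$ for their Hodge filtration, and
$$K^\bullet(N)=F^{n-1}\mathcal A^\bullet(N),\qquad T_N=H^n(K^\bullet(N)).$$
The complex $K^\bullet$ resolves $\Omega^{n-1}\to\Omega^n$, so there is an exact sequence
$$H^0(N,\Omega^{n-1})\xrightarrow{d}H^0(N,\Omega^n)\to T_N\to H^1(N,\Omega^{n-1})\xrightarrow{d}H^1(N,\Omega^n).\tag{1.1}$$

For $N=V^*$, the cokernel of the first map can be computed on germs at $Z$. Indeed, the components of $V$ are Stein and contractible, and the Poincaré lemma holds off $Z$. This cokernel is finite-dimensional, because the holomorphic de Rham complex has finite-dimensional cohomology at an isolated singularity [BH]. Thus $T=T_U$ and $T_Z=T_{V^*}$ are finite-dimensional, and $T_Z$ is unchanged when $V$ shrinks.

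*1.2 Pure forms and Kuranishi spaces*

Let $(A,\mathfrak m)$ be a complete noetherian local $\mathbb C$-algebra with residue field $\mathbb C$. All tensor products are completed. Call $\Psi\in\mathcal A^n(N)\otimes A$ *pure* if it reduces to $\Phi$ and is locally a product $\theta_1\wedge\dots\wedge\theta_n$ of 1-forms. A pure form can be written uniquely as
$$\Psi(\varphi)=\Phi+\varphi+\sum_{k=2}^n\Psi_k(\varphi),\qquad \Psi_k(\varphi)=\frac{(1+a)^{1-k}}{k!}\,i_\eta^k\Phi,\tag{1.2}$$
where $\varphi=a\Phi+i_\eta\Phi\in K^n\otimes\mathfrak m$, with $a$ a function and $\eta$ a vector-valued $(0,1)$-form.

A closed pure form defines a measured deformation, whose holomorphic functions are the solutions of $df\wedge\Psi=0$. By the Dolbeault description of deformations [M], the isomorphism classes of measured deformations are the closed pure forms modulo the *gauge transformations* $\exp\mathcal L_v$. Here $v$ is a smooth $(1,0)$ vector field with coefficients in $\mathfrak m$. If $\Psi$ is closed, then
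$$(\exp\mathcal L_v)\Psi-\Psi=d\sum_{k\ge1}\frac{1}{k!}\mathcal L_v^{k-1}i_v\Psi .\tag{1.3}$$

Let $A'\to A$ be a surjection whose kernel $I$ is killed by the maximal ideal. Lift a closed pure form $\Psi$ over $A$ to a pure form $\Psi'$ over $A'$. Then $d\Psi'$ has coefficients in $I$ and satisfies $d\Psi'\wedge\theta_i\wedge\theta_j=0$, so it lies in $K^{n+1}\otimes I$. Its class
$$o(\Psi)\in H^{n+1}(K^\bullet(N))\otimes I$$
is independent of the lift, gauge invariant, and compatible with restriction. It clearly maps to zero in $H^{n+1}(N,\mathbb C)\otimes I$.

Choose a splitting $K^n=dK^{n-1}\oplus T_N\oplus K'$ in which the first two summands make up the closed forms. Choose a linear map $h:K^{n+1}\to K'$ with $hd=\mathrm{id}$ on $K'$. It takes the place of the Green operator. Let $P_N$ be the ring of formal power series on $T_N$, with tautological variable $\tau$. The recursion
$$\varphi=\tau-h\,\partial\Psi_2(\varphi)\tag{1.4}$$
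has a unique solution $\varphi(\tau)$. Put $\Psi_N=\Psi(\varphi(\tau))$. Let $J_N\subset\mathfrak m^2$ be the ideal generated by the coefficients of $d\Psi_N$, that is, by its images under linear functionals on forms. Put $R_N=P_N/J_N$.

**Lemma 1.** (i) *Every closed pure form over $A$ is gauge equivalent to a pull-back of $\Psi_N$ by a homomorphism $R_N\to A$. If it is congruent to a given pull-back modulo $\mathfrak m^k$, then the gauge transformation can be taken trivial, and the homomorphism unchanged, modulo $\mathfrak m^k$.*

(ii) *For the surjection $P_N/\mathfrak mJ_N\to R_N$, the coefficients of $o(\Psi_N)$ span $J_N/\mathfrak mJ_N$.*

*Proof.* (i) Suppose the $dK^{n-1}$-component of $\varphi$ has coefficients in $\mathfrak m^k$, and write it as $-d\,i_v\Phi$. Applying $\exp\mathcal L_v$ moves this component into $\mathfrak m^{k+1}$. In the limit, $\varphi\in(T_N\oplus K')\otimes\mathfrak m$. The $K^{n+1}$-component of $d\Psi=0$ reads $d\varphi+\partial\Psi_2(\varphi)=0$, and applying $h$ gives (1.4).

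(ii) Modulo $\mathfrak mJ_N$, the form $d\Psi_N$ equals its $K^{n+1}$-component $(1-dh)\partial\Psi_2$. This lies in $\ker h$, which meets $dK^n$ trivially. So the form and its cohomology class have the same span of coefficients. ∎

Thus $\operatorname{Spf}R_N$ is the formal Kuranishi space of measured deformations. We write $P,J,R,M$ for these objects when $N=U$. We write $P_Z,J_Z,R_Z,M_Z,\Psi_Z$ when $N=V^*$, making all choices separately at each singular point. The space $M_Z$ lies in $\hat T_Z=\operatorname{Spf}P_Z$.

*1.3 Duality in dimension three*

Let $n=3$. The complex $G^\bullet=\mathcal A^\bullet/F^2\mathcal A^\bullet$ resolves $\mathcal O\to\Omega^1$. We write $G_c^\bullet$ for its compactly supported version. A class in $H^2(G^\bullet)$ is represented by a 2-form $g$ with $dg\in F^2$. Since $F^2\wedge F^2=0$, there are pairings
$$H^3(G_c^\bullet(U))\times T\to\mathbb C,\quad (\epsilon,b)\mapsto\int_U\epsilon\wedge b,$$
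$$H^2(G^\bullet(V^*))\times T_Z\to\mathbb C,\quad (g,b)\mapsto\int_\Sigma g\wedge b .$$

**Lemma 2.** *Both pairings are perfect.*

*Proof.* We use Serre duality and local duality for complex spaces [BS, Chapters I and VII].

For $q\ge2$ we have $H^q_c(U,\Omega^j)=H^q(X,\Omega_X^j)$. This space is dual to $\operatorname{Ext}^{3-q}(\Omega^j_X,\omega_X)=H^{3-q}(U,\Omega^{3-j})$. By Stokes' theorem the exact sequence
$$H^2_c(\mathcal O)\to H^2_c(\Omega^1)\to H^3(G_c^\bullet)\to H^3_c(\mathcal O)\to H^3_c(\Omega^1)$$
maps, up to signs, to the dual of (1.1). The five lemma gives the first assertion.

For $q\ge1$ we have $H^q(V^*,\Omega^j)=H^{q+1}_Z(\Omega^j_X)$. This is the topological dual of the stalk of $\mathcal Ext^{2-q}(\Omega^j_X,\omega_X)$ at $Z$. That stalk is $H^1(V^*,\Omega^{3-j})$ for $q=1$, and it is the space of germs of holomorphic $(3-j)$-forms on $V^*$ for $q=2$. Compare
$$H^1(\mathcal O)\to H^1(\Omega^1)\to H^2(G^\bullet)\to H^2(\mathcal O)\to H^2(\Omega^1)$$
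with the topological dual of (1.1), taken on germs. The dual sequence is exact, because the first map of (1.1) has image of finite codimension, hence closed image. The five lemma applies again. ∎

## 2. Schottky relations in any dimension

Let $\hat H$ be the formal neighbourhood of $[\Phi]$ in $H$. The period map is
$$p=[\Psi_U]:M\to\hat H .$$
Its $m$-th differential is read off from the terms of degree $m$ in (1.2) and (1.4).

Lemma 1(i), applied to $\Psi_U|_{V^*}$, gives recursively a map $r:M\to M_Z$ and a vector field $v$ with
$$(\exp\mathcal L_v)\Psi_U=r^*\Psi_Z\quad\text{on }V^*.\tag{2.1}$$
The pair $(v,r)$ need not be unique. The differentials of $p$ and $r$ at the origin are the natural maps $T\to H$ and $T\to T_Z$.

All the Hodge theory we need is contained in the next lemma.

**Lemma 3.** *For every $q$, the map*
$$H^q(K^\bullet(U))\to H^q(U,\mathbb C)\oplus H^q(K^\bullet(V^*))$$
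*is injective.*

*Proof.* Let $a$ represent a class in the kernel, and write $a=db$ on $V^*$ with $b\in K^{q-1}(V^*)$. The form $a-d(\rho b)$ has compact support in $U$. It therefore defines a class in $\mathbb H^q(Y,F^{n-1}\Omega_Y^\bullet(\log E))$, whose restriction to $U$ is $[a]$. This group injects into $H^q(U,\mathbb C)$, since the logarithmic Hodge spectral sequence of a compact Kähler manifold degenerates at $E_1$ ([D], [PS, Theorem 4.2]). So the class is zero, and hence so is $[a]$. ∎

**Theorem 1.** *Let $(X,\Phi)$ be as in 1.1, and let $r$ satisfy (2.1).*

(i) *The map $(p,r):M\to\hat H\times\hat T_Z$ is a closed embedding.*

(ii) *Let $\Lambda\subset\hat H\times\hat T_Z$ be any smooth formal subscheme that contains the image and has the same tangent space. Then the image is $\Lambda\cap(\hat H\times M_Z)$.*

*Explicitly, choose centred linear coordinates $(x,y)$ on $H\oplus T_Z$ such that $x$ restricts to a coordinate system on $T$. Lift $(p,r)$ to power series $(x(\tau),y(\tau))$, and let $\tau(x)$ be the inverse of $x(\tau)$. Then the ideal of the image is generated by $J_Z$ and the components of $y-y(\tau(x))$.*

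*Proof.* Lemma 3 with $q=n$ says that $(p,r)$ is injective on tangent spaces, which gives (i).

For (ii), identify $\mathcal O_\Lambda$ with $P$ compatibly with the surjections onto $R$. The projection $\Lambda\to\hat T_Z$ is then a lift $\tilde r$ of $r$, and $\tilde r^*J_Z\subset J$. We must show that $\tilde r^*J_Z$ generates $J$. Let $I'$ be its image in $I=J/\mathfrak mJ$, and consider the class $o=o(\Psi_U)$ with coefficients in $I$.

The image of $o$ in $H^{n+1}(U,\mathbb C)\otimes I$ is zero. By (2.1), its restriction to $V^*$ is $o(r^*\Psi_Z)$. This can be computed from the pure lift $\tilde r^*\Psi_Z$, so it has coefficients in $I'$. By Lemma 3 with $q=n+1$, the class $o$ itself has coefficients in $I'$. Lemma 1(ii) now gives $I'=I$, and Nakayama's lemma finishes the proof. ∎

When $Z$ is empty, Theorem 1 gives the smoothness of $M$ and the complete set of relations of [R1, Corollary 3.2].

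## 3. The threefold case

From now on $n=3$. Let $c=[\Psi_Z]:M_Z\to H^3(\Sigma)$ be the period map of the links. We use the letters $p,r,c$ also for the differentials at the origin, and write $c$ for $c\circ r$ on $M$ and on $T$. Put
$$W=\ker(H\to H^3(\Sigma)),\qquad L=\operatorname{im}(H\to H^3(\Sigma)),$$
$$S=\ker(c:T_Z\to H^3(\Sigma)),\qquad C=c(T_Z),\qquad T_0=\ker(c:T\to H^3(\Sigma)).$$

The space $W$ is the image of $H_c^3(U)$ in $H$, so cup product defines a symplectic form $Q$ on it. For $a,b\in S$, write $a=dg$ on $V^*$ and set
$$\sigma(a,b)=\int_\Sigma g\wedge b .$$
Stokes' theorem and the identity $F^2\wedge F^2=0$ show that $\sigma$ is well defined and skew. By Lemma 3, $T_0$ embeds in $W\oplus S$.

**Theorem 2.** (i) *The form $\sigma$ is nondegenerate.*

(ii) *$T_0$ is a Lagrangian subspace of $(W\oplus S,\,Q+\sigma)$.*

(iii) *$c(T)=L\cap C$.*

(iv) *Every class in the annihilator $C^\perp\subset H^2(\Sigma)$ has the form $[i_u\Phi]$, where $u$ is a holomorphic vector field on $V^*$ with $\mathcal L_u\Phi=0$.*

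(v) *If the singularities are canonical, then $C=H^3(\Sigma)$.*

*Proof.* (i) If $g$ represents a class in $H^2(G^\bullet(V^*))$, then $[dg]\in S$. So an element of $S$ orthogonal to $S$ pairs to zero with every such $g$. It vanishes by Lemma 2.

(ii) Let $\gamma$ be a closed 3-form with compact support in $U$, and let $g$ be a 2-form on $V^*$ with $dg\in F^2$. Then $\gamma+d(\rho g)$ defines a class in $H^3(G_c^\bullet(U))$, and for $b\in T$,
$$\int_U\big(\gamma+d(\rho g)\big)\wedge b=\int_U\gamma\wedge b+\int_\Sigma g\wedge b .\tag{3.1}$$
For $b\in T_0$ the right side is $Q([\gamma],p(b))+\sigma([dg],r(b))$. Every $a\in T_0$ can be written as $\gamma+d(\rho g)$, and $a\wedge b=0$ pointwise. So $T_0$ is isotropic.

Lemma 2 gives the following converse.

> $(*)$ If (3.1) vanishes for all $b\in T$, there is a 2-form $\tilde g$ on $U$, equal to $g$ near $Z$, with $\gamma+d\tilde g\in K^3(U)$.

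Suppose that $([\gamma],[dg])\in W\oplus S$ is orthogonal to $T_0$. Then the functional (3.1) on $T$ factors through $c$. By Poincaré duality on $\Sigma$, we can make it zero by adding a closed form to $g$. The element $\gamma+d\tilde g$ supplied by $(*)$ lies in $T_0$ and maps to $([\gamma],[dg])$. This proves (ii).

(iii) The inclusion $c(T)\subset L\cap C$ is clear. Let $g$ be a closed 2-form on $V^*$ that annihilates $c(T)$. Apply $(*)$ with $\gamma=0$. The form $d\tilde g\in K^3(U)$ is exact and vanishes near $Z$, so Lemma 3 gives $d\tilde g=d\epsilon$ with $\epsilon\in K^2(U)$. Near $Z$,
$$g=(\tilde g-\epsilon)+\epsilon .$$
The first summand is closed on $U$, so it annihilates $L$. The second is closed near $Z$ and lies in $F^2$, so it annihilates $C$. Hence $g$ annihilates $L\cap C$.

(iv) By Lemma 2, a closed form that annihilates $C$ is zero in $H^2(G^\bullet(V^*))$. It is therefore cohomologous to a closed $(2,0)$-form. Such a form is holomorphic, and it equals $i_u\Phi$ for a vector field $u$ as required.

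(v) Canonical singularities are rational. For an isolated rational threefold singularity, $R^2\pi_*\Omega^1_Y(\log E)=0$ by [MOP]. Also $R^3\pi_*\mathcal O_Y=0$. Hence every class in
$$H^3(\Sigma)=\mathbb H^3(\pi^{-1}V,\Omega_Y^\bullet(\log E))$$
lifts to the subcomplex $F^2$, and so comes from $T_Z$. ∎

We now pass from tangent spaces to all orders. Let $\delta$ denote exterior differentiation in the parameters. It takes values in the completed module of Kähler differentials and commutes with $d$.

Choose a linear map $e_Z$ assigning closed representatives on $V^*$ to classes in $H^3(\Sigma)$. Over $R_Z$, write $\Psi_Z=e_Z(c)+d\beta_Z$, and define
$$\lambda=\int_\Sigma\beta_Z\wedge\big(2e_Z(\delta c)+d\,\delta\beta_Z\big).\tag{3.2}$$
Lift $c$ and $\beta_Z$ to $P_Z$. This makes $c$ a map, and $\lambda$ a 1-form, on the smooth space $\hat T_Z$.

Choose a projection $\operatorname{pr}:H^3(\Sigma)\to C$ that maps $L$ onto $L\cap C$, and put $\bar c=\operatorname{pr}c$. Then $\bar c:\hat T_Z\to C$ is a submersion whose fibre has tangent space $S$. On $S$ the 2-form $\frac12\delta\lambda$ equals $\sigma$. By Theorem 2(i), it is therefore symplectic along the fibres of $\bar c$.

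Choose Darboux coordinates along these fibres. For canonical singularities $\operatorname{pr}$ is the identity, and the coordinates can be chosen separately at each singular point, using only its germ. Choose also a linear projection $w:H\to W$ and centred linear Darboux coordinates on $W$. Together these give
$$k=\tfrac12(\dim W+\dim S)$$
conjugate pairs $(x_i,y_i)$ of functions on $\hat H\times\hat T_Z$. By the relative Poincaré lemma,
$$\tfrac12\big(Q(w,\delta w)+\lambda\big)\equiv\sum_i y_i\,\delta x_i\tag{3.3}$$
modulo exact forms and multiples of the components of $\delta\bar c$.

Replacing a pair $(x_i,y_i)$ by $(y_i,-x_i)$ preserves (3.3). Every Lagrangian subspace is transverse to some coordinate Lagrangian subspace. So by Theorem 2(ii) we may assume that $x_1,\dots,x_k$ restrict to coordinates on $T_0$. Finally, put
$$\ell=\operatorname{pr}\big((p-[\Phi])|_\Sigma\big)\in L\cap C .$$

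**Theorem 3.** *Let $X$ be a threefold as in 1.1, with arbitrary isolated Gorenstein singularities. For a suitable choice of $r$ there is a power series $\mathcal F(\ell,x)$ such that the ideal of $M$ in $\hat H\times\hat T_Z$ is generated by*

(a) *the components of $p|_\Sigma-c$;*

(b) *the series $y_i-\partial\mathcal F/\partial x_i$, for $1\le i\le k$;*

(c) *the ideal $J_Z$ of the local deformation spaces.*

*Proof.* Using $\rho$, choose a linear map $e$ assigning closed representatives on $U$ to classes in $H$, such that $e(\alpha)=e_Z(\alpha|_\Sigma)$ on $V'\setminus Z$. Write $\Psi_U=e(p)+d\beta_0$ over $R$.

Given $(v,r)$ as in (2.1), put $\Psi=(\exp\mathcal L_{\rho v})\Psi_U$. By (1.3),
$$\Psi=e(p)+d\beta,\qquad\beta=\beta_0+\sum_{j\ge1}\frac1{j!}\mathcal L_{\rho v}^{j-1}i_{\rho v}\Psi_U .$$
On $V'\setminus Z$ we have $\Psi=r^*\Psi_Z$. So $\gamma=\beta-r^*\beta_Z$ is closed there.

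*Step 1: the basic identity.* Locally $\Psi=\theta_1\wedge\theta_2\wedge\theta_3$, and each term of $\delta\Psi$ retains two of these factors. Hence $\Psi\wedge\delta\Psi=0$. Integrating over $U_0$ and applying Stokes' theorem gives, in $\Omega^1_R$,
$$0=\int_{U_0}e(p)\wedge e(\delta p)-\int_\Sigma e_Z(c)\wedge\delta\beta+\int_\Sigma\beta\wedge\big(e_Z(\delta c)+d\,\delta\beta\big).$$

We work modulo $\delta R$. The middle term, with its sign, becomes $\int_\Sigma\beta\wedge e_Z(\delta c)$. In the first term, split $p=w+(p-w)$ and note that $p-w$ is a linear function of $p|_\Sigma=c$. That term then becomes
$$Q(w,\delta w)+\langle\nu(p),\delta c\rangle$$
for a fixed linear map $\nu:H\to H^2(\Sigma)$, where $\langle\ ,\ \rangle$ is the Poincaré pairing on $\Sigma$.

Now substitute $\beta=r^*\beta_Z+\gamma$. Since $\gamma$ is closed near $\Sigma$, it pairs to zero with exact forms. We obtain
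$$Q(w,\delta w)+r^*\lambda+\langle\zeta,\delta c\rangle\in\delta R,\qquad \zeta=2[\gamma]+\nu(p)\in H^2(\Sigma)\otimes R.\tag{3.4}$$

*Step 2: the choice of $r$.* We have $H^2(\Sigma)=C^\perp\oplus(\ker\operatorname{pr})^\perp$. We claim that $(v,r)$ can be chosen so that the $C^\perp$-component of $\zeta$ is constant. For canonical singularities there is nothing to prove.

Suppose that this component is constant modulo $\mathfrak m^j$, with $j\ge1$. Let $u$ be a holomorphic vector field on $V^*$ with coefficients in $\mathfrak m^j$ and with $\mathcal L_u\Phi=0$. Then $(v+u,r)$ satisfies (2.1) modulo $\mathfrak m^{j+1}$. By Lemma 1(i), a correction of $v+u$ and $r$ by terms in $\mathfrak m^{j+1}$ restores (2.1) exactly.

This operation changes $\zeta$ by $2[i_u\Phi]$ modulo $\mathfrak m^{j+1}$. By Theorem 2(iv) we can choose $u$ to cancel the term of order $j$ in the $C^\perp$-component. Passing to the limit proves the claim.

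For this choice, $\langle\zeta,\delta c\rangle$ is an exact form plus a combination of the components of $\delta\bar c$. On $M$ we have $\delta\bar c=\delta\ell$. So (3.3) and (3.4) give
$$\sum_i y_i\,\delta x_i=\delta s+\sum_j a_j\,\delta\ell_j\quad\text{in }\Omega_R^1,\tag{3.5}$$
for some $s,a_j\in R$.

*Step 3: the potential.* By Theorem 2(iii) and the choice of $x$, the functions $(\ell,x)$ restrict to coordinates on $T$. So we may identify $P$ with $\mathbb C[[\ell,x]]$. Lift $y_i,s,a_j$ to $P$, and let $f_1,\dots,f_m$ generate $J$. Then (3.5) says that
$$\sum_i y_i\,\delta x_i\equiv\delta s+\sum_j a_j\,\delta\ell_j+\sum_\mu h_\mu\,\delta f_\mu\pmod{J\,\Omega^1_P}$$
for some $h_\mu\in P$. Put
$$\mathcal F=s+\sum_\mu h_\mu f_\mu .$$
Comparing the coefficients of $\delta x_i$ gives $y_i\equiv\partial\mathcal F/\partial x_i$ modulo $J$. Thus (a), (b) and (c) all vanish on $M$.

The linear parts of (a) cut out a subspace of $H\oplus T_Z$ with coordinates $(\ell,x,y)$. The linear parts of (b) cut this down to dimension $\dim(L\cap C)+k=\dim T$. A suitable subset of (a) and (b) therefore defines a smooth $\Lambda\supset M$ with tangent space $T$. Theorem 1(ii) completes the proof. ∎

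The Lagrangian condition ties the local Torelli problem to the problem of globalizing local deformations.

**Corollary 3.1.** *The map $r$ identifies $\ker(p:T\to H)$ with the $\sigma$-orthogonal of $r(T_0)$ in $S$. In particular $r(T_0)$ is coisotropic, and has dimension at least $\frac12\dim S$.*

*The period map $p:M\to\hat H$ is an embedding if and only if $r(T_0)=S$. For canonical singularities, this holds if and only if $r$ maps $M$ smoothly onto $\{s\in M_Z: c(s)\in L\}$.*

*Proof.* The kernel of $p$ is $T_0\cap S$. Since $T_0$ is Lagrangian in $W\oplus S$, this is the orthogonal of the projection of $T_0$ to $S$. This proves all but the last assertion.

For canonical singularities, $c^{-1}(L)\subset\hat T_Z$ is smooth and $c(T)=L$. Equations (a) and (b) define a smooth space $\Lambda$, and the map $\Lambda\to c^{-1}(L)$ is a submersion exactly when $r(T_0)=S$. By Theorem 3, $M$ is the preimage of $M_Z$ under this map. So the map of the statement is smooth when $r(T_0)=S$. Conversely, a smooth map is surjective on tangent spaces. ∎

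Gorenstein terminal threefold singularities are isolated hypersurface singularities, so they are covered by the next result.

**Corollary 3.2.** *Suppose that $H^1(X,\mathcal O_X)=0$ and that the singular points are canonical hypersurface singularities. Then $M$ and $M_Z$ are smooth analytic germs, $r$ can be chosen holomorphic, and $\sigma$ extends to a holomorphic symplectic form along the fibres of $c$. In Darboux coordinates for this form, $M$ is defined by* (a) *and* (b) *with a convergent $\mathcal F$.*

*Off the discriminant, $\sigma$ is the pull-back of the intersection form of the Milnor fibre by the periods of $\Phi$.*

*Proof.* Near a singular point write $\Phi=\operatorname{Res}(dz/f)$, with $z\in\mathbb C^4$. Every measured deformation of the germ has the form $(F=0,\ \operatorname{Res}(dz/F))$, so $J_Z=0$. The contribution of this point to $T_Z$ is
$$\mathbb C\{z\}\big/\{\theta(f)-f\operatorname{div}\theta\},$$
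where $\theta$ runs over all vector fields. If $\phi_1,\phi_2,\dots$ represent a basis, then $f+\sum s_j\phi_j$ is an analytic model of the local Kuranishi family.

By Theorem 1, $J=0$. Since $H^1(X,\mathcal O_X)=0$, the form $\Phi$ extends over every deformation of $X$. So the usual Kuranishi space of $X$ is smooth, as in [N]. Multiplying it by the scalings of $\Phi$ gives an analytic model of $M$.

To construct $r$, let $F(z,t)$ describe the measured family over $M$ near the singular point, and put $\mathbf F=F+\sum s_j\phi_j$. Consider
$$\mathcal T=\mathbb C\{z,t,s\}\big/\{\theta(\mathbf F)-\mathbf F\operatorname{div}\theta\},$$
with $\theta$ tangent to the $z$-directions. Identify functions with relative 4-forms. The relations are then the forms $\mathbf F^2d(\alpha/\mathbf F)$, and they include $d\mathbf F\wedge d\Omega^2$ and $\mathbf F^2\Omega^4$. The relative Brieskorn module $\Omega^4/d\mathbf F\wedge d\Omega^2$ is finite over $\mathbb C\{\mathbf F,t,s\}$ by [Gre]. Hence $\mathcal T$ is finite over $\mathbb C\{t,s\}$, and by Nakayama's lemma the $\phi_j$ generate it.

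We can therefore solve
$$\partial\mathbf F/\partial t_1=\sum_j a_j(t,s)\phi_j+\theta(\mathbf F)-\mathbf F\operatorname{div}\theta .$$
The flow of $\partial_{t_1}-\sum a_j\partial_{s_j}-\theta$ preserves the relative form $dz/\mathbf F$, and so eliminates $t_1$. Eliminating the $t_i$ one at a time and then setting $s=0$ gives a holomorphic $r$.

By Theorem 2(v), $c$ is a submersion. Trivialize the local family differentiably near $\Sigma$. For $a,b\in\ker dc$ at a point $s$, the derivatives $\dot\Phi_a,\dot\Phi_b$ lie in $F^2$ and are exact near $\Sigma$. Put
$$\sigma_s(a,b)=\int_\Sigma g\wedge\dot\Phi_b,\qquad dg=\dot\Phi_a .$$
This is continuous in $s$. It is independent of the trivialization, since a change of trivialization alters $\dot\Phi_a$ by an element of $dF^2$.

When the fibre is smooth, the Stokes computation (3.1) on the Milnor fibre identifies $\sigma_s(a,b)$ with the intersection number of $[\dot\Phi_a]$ and $[\dot\Phi_b]$. So $\sigma$ is holomorphic and relatively closed off the discriminant. By continuity and Riemann's extension theorem, it is so everywhere. It is nondegenerate near the origin by Theorem 2(i).

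The same computation on $U_0$, at any point of $M$, shows that $Q+\sigma$ vanishes on the fibres of the submersion $M\to L$. These fibres have dimension $k$. In holomorphic Darboux coordinates they are graphs $y=y(\ell,x)$ on which $\sum y_i\,\delta x_i$ is closed. The Poincaré lemma with parameters gives a convergent $\mathcal F$. ∎

*Remarks.* 1. If $Z$ is empty, Theorem 3 is the theorem of Bryant and Griffiths. For nodes, $S=0$, and (a) contains the linear relations of [F1] among the smoothing parameters.

The first new case is $uv+y^2+z^3+s_1z+s_0=0$, with the standard volume form. Its link is a homology sphere, and by homogeneity $\sigma$ is a nonzero constant multiple of $ds_0\wedge ds_1$. For a threefold with one such point, $M$ is a Lagrangian submanifold of $H\times\mathbb C^2$.

2. The local variables cannot be dropped. Consider the quintic
$$x_0^3x_1x_2+x_1^5+x_2^5+x_3^5+x_4^5=0,$$
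which is of the kind studied for another purpose in [GG]. Its only singular point is terminal, of type $uv+y_1^5+y_2^5$. Give $u,v,y_1,y_2$ the weights $5,5,2,2$. Every holomorphic 3-form near this point is a sum of terms of positive weight, hence exact. So
$$T_Z=\mathbb C[y_1,y_2]/(y_1^4,y_2^4).$$

Deformations of the quintic reach every monomial except $y_1^3y_2^3$. In that direction the derivative of $\Phi$ has only terms of positive weight, so $y_1^3y_2^3\in S$. Thus $r(T_0)$ has codimension one in $S$. By Corollary 3.1, the differential of the period map has a one-dimensional kernel.

3. Non-isolated singularities are not treated here. Outside the setting of Corollary 3.2, the equations are proved only formally, as in [R1]. The reduction to a single potential is proved only for $n=3$.
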